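\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal M}
\newcommand{\Lay}{\mathcal L}
\newcommand{\Core}{\mathcal C}
\newcommand{\tr}{\operatorname{tr}}

\title{Scalar Black Holes without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a vacuumlike core can replace the singularity of a black hole which is neither stationary nor symmetric in any way. The given spacetime is retained up to a spacelike hypersurface behind the event horizon, assumed to be a punctured three-sphere with cylindrical ends of bounded geometry. It is then continued smoothly, through an arbitrarily thin layer, into an exact de Sitter region. Every causal geodesic that enters the layer is future complete, the new region has bounded curvature, and stable causality is preserved.

The {\it null} energy condition can always be maintained. The {\it weak} condition can be maintained if the hypersurface has positive scalar curvature wherever it is not contracting. This requirement holds automatically at late times in a black hole settling down to a subextremal Kerr--Newman state, and we prove that it cannot simply be dropped. The {\it dominant} condition cannot be maintained if the hypersurface lies in vacuum.
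\end{abstract}

\centerline{PACS numbers: 04.20.Cv; 04.20.Dw; 04.70.Bw}

\section{Introduction}

One of the oldest proposals for the interior of a black hole is that collapse ends in a {\it vacuumlike phase}, with $T_{ik}=-\varepsilon g_{ik}$, instead of a singularity. Gliner \cite{G98} examined the static spherical solutions with $T^1_1=T^0_0$ that realize this proposal and named them {\it scalar black holes}. He expected a much wider family to exist, including time-dependent members. He also held that such geometries are causally pathological, and appealed to special properties of the phase to render the pathology harmless.

A real black hole rotates, radiates, and may be the product of a merger. One should therefore ask whether a vacuumlike core needs a special geometry, and whether its presence in a general geometry costs negative energy. We shall prove that neither symmetry nor stationarity is needed, and give a simple condition under which the energy stays non-negative.

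We use the signature $(-+++)$ and units $8\pi G=c=1$. As in \cite{G98}, the source is defined by the Einstein equation, $T_{ik}=G_{ik}$, and no equation of state is prescribed. The null energy condition (NEC) is $G(v,v)\ge0$ for null $v$. The weak energy condition (WEC) is the same inequality for all causal $v$.

Let $(\M,g)$ be a smooth time-oriented spacetime. Let $S$ be a spacelike hypersurface, closed as a subset, which divides $\M$ into a past part $\M^-\supset S$ and a future part $\M^+$. In Gaussian coordinates based on $S$,
\begin{equation}
g=-d\tau^2+\gamma ,\qquad K=\tfrac12\partial_\tau\gamma,\qquad \Theta=\tr K ,
\label{gauss}
\end{equation}
and $R$ denotes the scalar curvature of the spatial metric $\gamma$. Three conditions enter the result.

\medskip\noindent
(A) {\it Topology.} $S$ is the three-sphere with $k\ge0$ points $p_1,\dots,p_k$ removed. We fix on it a reference metric $\sigma=e^{2u}\sigma_0$, conformal to the round metric $\sigma_0$, and equal near each $p_i$ to the unit cylinder $dz^2+d\omega^2$, with $\omega\in S^2$ and $z\to\infty$.

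\medskip\noindent
(B) {\it Bounded geometry.} The coordinates (\ref{gauss}) exist on a collar $0\le\tau\le\tau_0$. There $\gamma$ is uniformly equivalent to $\sigma$, and its space and time derivatives up to order four are bounded with respect to $\sigma$.

\medskip\noindent
(C) {\it No open expansion.} For some $c_0>0$, at each point of $S$ either $R\ge c_0$ or $\Theta\le-c_0$.

\medskip
The case $k=1$ describes a black hole born in collapse or merger, $k=2$ a two-sided black hole, and $k=0$ a closed universe. Condition (B) restricts only the ends of $S$. None of the conditions asks the geometry to be close to a symmetric one.

\medskip\noindent
{\bf Theorem.} {\it Let $g$ obey the NEC, and let $S$ satisfy {\rm(A)} and {\rm(B)}. For every $d>0$ and every sufficiently large $H$ there is a smooth time-oriented spacetime
\[
\M'=\M^-\cup\Lay\cup\Core
\]
with the following properties.
\begin{enumerate}
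\item The metric on $\M^-$ is unchanged. The layer $\Lay$ has bounded curvature and lasts a proper time less than $d$. The core $\Core$ is a region of de Sitter space of radius $1/H$, so that $T_{ik}=-3H^2g_{ik}$ there.
\item $\M'$ obeys the NEC. If $g$ obeys the WEC and {\rm(C)} holds, then $\M'$ can be chosen to obey the WEC.
\item Every causal geodesic that meets $\Lay\cup\Core$ is future complete. A causal geodesic of $\M'$ is incomplete only if it ends, in the future or the past, in an incomplete geodesic of $\M$ lying in $\M^-$.
\item If $\M$ is stably causal, so is $\M'$.
\end{enumerate}}

When $\M^+$ lies inside a black hole, the exterior and the event horizon are untouched. All singularities to the future of $S$ are removed, whatever their nature, and nothing about them needs to be known.

Section 2 prepares the core. Section 3 builds the layer and proves statements 1 and 2. Section 4 proves statements 3 and 4, and Section 5 shows where the construction must stop.

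\section{Vacuumlike core}

The idea of a vacuumlike state at high density goes back to Gliner \cite{G66} and Sakharov \cite{Sa}. Dymnikova \cite{Dy} gave a static black hole with such a center. Frolov, Markov and Mukhanov \cite{FMM} joined the Schwarzschild interior to a de Sitter universe across a spacelike shell, and Barrab\`es and Frolov \cite{BF} considered null shells. Smooth transitions were given by Mars, Mart\'{\i}n-Prats and Senovilla \cite{MMS}, who kept the WEC, and by Conboy and Lake \cite{CL}. Borde \cite{Bo} explained how regular black holes escape the Penrose theorem: their spatial sections change from open to closed. Formation has been modelled by Hayward \cite{Ha} and many others, recently in \cite{KLV,BOV}. All these models are spherically symmetric.

Beyond spherical symmetry, the work has concentrated on axisymmetric models, mostly stationary ones obtained by changing the mass function of the Kerr metric. The standard regular models of this kind violate the WEC \cite{NS,TF,To}; see also \cite{Ma}. Smooth junctions of Kerr and de Sitter regions were constructed in \cite{ID}, with energy conditions verified in the outer part of the shell. We know of no earlier construction that keeps an energy condition for a general black hole.

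The global picture used here is that of \cite{FMM}, and the escape from the singularity theorem is that of \cite{Bo}. Deformations that enforce energy conditions occur in the work of Nardmann \cite{Na} and, for conformal factors, of M\"uller \cite{Mu}. In our problem the metric must also remain unchanged in the past and become exactly de Sitter in the future.

We first need a slicing of de Sitter space adapted to $S$. We use the Fefferman--Graham form for a conformally flat boundary \cite{FG,SS}, derived by the de Sitter version of Epstein's construction \cite{Ep}.

Let de Sitter space of unit radius be the quadric $X\cdot X=1$ in $\mathbb R^{1,4}$. For $x\in S\subset S^3$ put $\xi=e^{u}(-1,x)$. This vector is null and past directed, and $d\xi\cdot d\xi=\sigma$. There is a unique null vector $\eta$ with $\eta\cdot\xi=1$ and $\eta\cdot d\xi=0$. Since $d\eta$ is orthogonal to both $\xi$ and $\eta$, we have $d\eta=d\xi\circ P$ for an endomorphism $P$ of $TS$. For $s>0$ the point
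\begin{equation}
X(s,x)=\frac{\xi}{s}+\frac{s\,\eta}{2}
\label{X}
\end{equation}
lies on the quadric, $\partial_sX$ is future directed, and
\begin{equation}
dX\cdot dX=\frac{-ds^2+\sigma_s}{s^2},\qquad
\sigma_s(w,w)=\left|w+\tfrac12s^2Pw\right|_\sigma^2 .
\label{FG}
\end{equation}

Near a puncture, after a rotation of $S^3$,
\[
\xi=(-\cosh z,\sinh z,\omega),\qquad \eta=\tfrac12(\cosh z,-\sinh z,\omega),
\]
so that $P=\operatorname{diag}(-\frac12,\frac12,\frac12)$ and
\begin{equation}
X=\Big(-\big(\tfrac1s-\tfrac s4\big)\cosh z,\ \big(\tfrac1s-\tfrac s4\big)\sinh z,\ \big(\tfrac1s+\tfrac s4\big)\omega\Big).
\label{end}
\end{equation}
Thus $P$ and its derivatives are bounded on $S$. Take $0<\ell<1$ with $\ell^2|P|\le1$. For $|s|\le\ell$ the metric $\sigma_s$ is uniformly equivalent to $\sigma$ and has bounded derivatives. Moreover, $\partial_s\sigma_s=O(s)$.

We must also know how the slice $s=\ell$ sits in de Sitter space as a whole. Write $X=(-\cot\zeta,\ y/\sin\zeta)$, with $y\in S^3$ and $0<\zeta<\pi$. The metric becomes $(-d\zeta^2+\sigma_0)/\sin^2\zeta$.

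The slice is spacelike, so the map $x\mapsto y$ is a local diffeomorphism. By (\ref{end}) it takes each end homeomorphically onto a punctured neighborhood of $p_i$, and $\zeta\to0$ along the end. It therefore extends to a local homeomorphism of $S^3$ into itself. Such a map is a covering, and hence a homeomorphism. It follows that the slice is embedded as a graph
\[
\zeta=\varphi(y),\qquad |d\varphi|<1,\qquad \varphi(y)\to0\ \text{ as }\ y\to p_i .
\]
We define the {\it core} by
\begin{equation}
\Core=\{\zeta\ge\varphi(y)\},
\label{core}
\end{equation}
where $\varphi(p_i)=0$, and give it the de Sitter metric of radius $1/H$. It is a closed subset of de Sitter space whose only boundary is the slice. A future-directed causal curve cannot leave it. It contains the lines $y=p_i$, so its late spatial sections are complete three-spheres.

\section{Scalar black holes}

The layer is built in two steps. A short pulse of anisotropic stress first makes the slices contract everywhere. A conformal factor then makes the contraction so fast that the spatial geometry can be changed at will. Only the first step uses (C), and it is omitted if just the NEC is required.

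Every causal vector is proportional to $v=\partial_\tau+w$, where $w$ is spatial and $|w|\le1$. We test the energy conditions on these vectors. The letter $C$ denotes constants that are uniform over $S$.

\subsection*{Onset of contraction}

Assume the WEC and (C). For symmetric spatial tensors introduce the DeWitt product \cite{DW}
\[
\langle A,B\rangle=\tfrac12\left(\tr A\,\tr B-A^{ij}B_{ij}\right)
=\tfrac13\tr A\,\tr B-\tfrac12A^{\circ\,ij}B^\circ_{ij},
\]
where the circle marks the trace-free part. The Einstein tensor of (\ref{gauss}) is
\begin{align}
\varepsilon\equiv G_{00}&=\tfrac12R+\langle K,K\rangle,\qquad
G_{0i}=\nabla^jK_{ij}-\nabla_i\Theta,\label{con}\\
G_{ij}&=\partial_\tau K_{ij}-\gamma_{ij}\gamma^{mn}\partial_\tau K_{mn}+Q_{ij}.\label{evo}
\end{align}
Here $Q$ is the Einstein tensor of $\gamma$ plus terms quadratic in $K$.

We want to push $K$ along a direction $-A$ that produces contraction, needs positive pressure, and keeps $\varepsilon$ non-negative. Shorten the collar so that (C) holds on all its slices with $c_0/2$ in place of $c_0$. For a constant $\delta>0$ set
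\begin{equation}
E=\sqrt{\varepsilon+\delta^2},\qquad
Z=\sqrt{E^2+\tfrac12|K^\circ|^2},\qquad
A=\frac1E\left(\frac{Z}{\sqrt3}\,\gamma+K^\circ\right).
\label{A}
\end{equation}
Since $\varepsilon\ge0$, the tensor $A$ is smooth. By (B) and (\ref{con}) it is bounded together with its first two derivatives. It satisfies
\[
\langle A,A\rangle=1,\qquad \tr A=\sqrt3\,Z/E\ge\sqrt3 .
\]
In particular $\tr A-|A|=2/(\tr A+|A|)$, and so for some $c_1>0$
\begin{equation}
(\tr A)\gamma-A\ge2c_1\gamma .
\label{press}
\end{equation}

Put $\vartheta=\Theta/\sqrt3$. By (\ref{con}), $Z^2=\vartheta^2+\frac12R+\delta^2$. Where $\Theta\le-c_0/2$ we have $Z-\vartheta\ge|\vartheta|$. Where $R\ge c_0/2$ we have $Z-\vartheta\ge\sqrt{\vartheta^2+c_0/4}-|\vartheta|$. As $\vartheta$ is bounded, $Z-\vartheta$ has a positive lower bound that does not depend on $\delta$. We fix $\delta$ so that $Z-\vartheta\ge2\delta$. Then $Z\ge E$ and $E\le\sqrt\varepsilon+\delta$ give
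\begin{equation}
b\equiv\langle K,A\rangle=E-\frac ZE\,(Z-\vartheta)\le\sqrt\varepsilon-\delta .
\label{b}
\end{equation}

Let $q_*=2(1+\sup|\Theta|)$. For a small $\tau_*>0$ define, on $0<\tau\le\tau_*$,
\[
q(\tau)=q_*\exp\left(\frac1{\tau_*}-\frac1\tau\right),\qquad f(\tau)=\int_0^\tau q ,
\]
and set both functions to zero for $\tau\le0$. They are smooth, and
\begin{equation}
q\le q_*,\qquad f\le\tau_*q,\qquad q'\ge q/\tau_*^2 .
\label{q}
\end{equation}
The modified metric is
\begin{equation}
g_1=-d\tau^2+\gamma-2fA .
\label{g1}
\end{equation}
Its extrinsic curvature is $K-qA+O(f)$. From (\ref{con}) and (\ref{evo}), the changes of the Einstein tensor are
\begin{align*}
\Delta G_{00}&=-2qb+q^2+O(f),\qquad \Delta G_{0i}=O(q),\\
\Delta G_{ij}&=q'\left[(\tr A)\gamma_{ij}-A_{ij}+O(f)\right]+O(q).
\end{align*}
All constants in this step are independent of $\tau_*$. For small $\tau_*$ and $v$ causal in $g_1$, inequality (\ref{press}) gives
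\begin{equation}
G_1(v,v)\ge G(v,v)-2qb+q^2-Cf-Cq|w|+c_1q'|w|^2 .
\label{est}
\end{equation}

There are two lower bounds for $G(v,v)$. The WEC gives $G(v,v)\ge-Cf$, because the cones of $g$ and $g_1$ differ by $O(f)$. Boundedness gives $G(v,v)\ge\varepsilon-C|w|$. Averaging them with weights $1-\kappa$ and $\kappa$, where $\kappa=\min(1,q/\delta)$, we obtain
\[
G(v,v)\ge\kappa\varepsilon-Cq|w|-Cf .
\]
Next, (\ref{b}) implies
\begin{equation}
\kappa\varepsilon-2qb+q^2\ge\delta q .
\label{kap}
\end{equation}
Indeed, for $\kappa=1$ the left side is at least $(\sqrt\varepsilon-q)^2+2\delta q$. For $\kappa=q/\delta$ it is at least $(q/\delta)(\sqrt\varepsilon-\delta)^2+\delta q$. Combining these bounds with (\ref{q}) and (\ref{est}),
\[
G_1(v,v)\ge q\left[\delta-C\tau_*-C|w|+\frac{c_1|w|^2}{\tau_*^2}\right]
\ge q\left[\delta-C\tau_*-\frac{C^2\tau_*^2}{4c_1}\right].
\]
This is non-negative for small $\tau_*$, so $g_1$ obeys the WEC.

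The expansion of the new slices is $\Theta-q\tr A+O(f)$. For small $\tau_*$ it is negative on the interval $J\subset(0,\tau_*]$ where $q\ge q_*/2$. We now fix such a $\tau_*<d$.

If only the NEC is required, we take $g_1=g$ and let $J$ be any closed interval in $(0,\min(\tau_0,d))$.

\subsection*{Passage to the vacuumlike phase}

Choose $\ell$ as in Section 2 and so small that, after a shift $s=\tau-\text{const}$, the range $-3\ell\le s\le\ell$ lies in $J$. Define an auxiliary metric $\hat g=-ds^2+\hat\gamma$ as follows:
\begin{itemize}
\item $\hat g=g_1$ for $s\le-2\ell$;
\item $\hat\gamma=\sigma_s$ for $s\ge-\ell$;
\item in between, $\hat\gamma$ is a convex combination of the two spatial metrics, with a smooth weight depending only on $s$.
\end{itemize}
The curvature of $\hat g$ and its extrinsic curvature $\hat K$ are bounded. No energy condition is claimed for $\hat g$ after $s=-2\ell$. From now on $\hat g$ is fixed, norms refer to $\hat\gamma$, and constants may depend on $\hat g$.

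The physical metric is
\begin{equation}
\tilde g=\Omega(s)^{-2}\,\hat g,\qquad h=\Omega'/\Omega\ge0,
\label{conf}
\end{equation}
with $\Omega=1$ for $s\le-3\ell$. The Einstein tensor transforms as
\[
\tilde G=\hat G+2\Omega^{-1}\big(\hat\nabla\hat\nabla\Omega-\hat g\,\hat\Box\Omega\big)+3\Omega^{-2}(\hat\nabla\Omega)^2\,\hat g .
\]
Since $\hat\nabla\hat\nabla s=-\hat K$, this yields
\begin{equation}
\tilde G(v,v)=\hat G(v,v)+2(h'+h^2)|w|^2-2h\hat K(w,w)+(3h^2-2h\hat\Theta)(1-|w|^2).
\label{main}
\end{equation}
We choose $h$ on three intervals, in terms of one large parameter $\lambda$.

\medskip
1. {\it The interval $-3\ell\le s\le-2\ell$.} Let $h=\lambda\chi(s)$. Here $\chi$ is a fixed smooth nondecreasing function. It vanishes for $s\le-3\ell$, equals $e^{-1/(s+3\ell)}$ just after that, and equals $1$ for $s\ge-2\ell$.

Near the left endpoint $\chi'/\chi\ge\sup|\hat K|$. Away from it $\chi$ has a positive lower bound, so that $h\ge\sup|\hat K|$ for large $\lambda$. In both cases $h'+h^2\ge h\sup|\hat K|$, and the second and third terms of (\ref{main}) have a non-negative sum.

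The last term vanishes for null $v$, so the NEC is inherited from $g_1$. If the first step was carried out, then $\hat\Theta<0$ here. The last term is then non-negative, and the WEC is inherited as well.

\medskip
2. {\it The interval $-2\ell\le s\le0$.} Let $h=\lambda$. Then (\ref{main}) gives
\[
\tilde G(v,v)\ge2\lambda^2-C\lambda-C>0
\]
for large $\lambda$. The change of spatial geometry from $\gamma$ to $\sigma_s$, however large, is paid for by this term.

\medskip
3. {\it The interval $0<s\le\ell$.} Here the energy condition becomes marginal, since de Sitter space saturates the NEC, and a finer estimate is needed.

By (\ref{FG}), the choice $\Omega=s$ gives de Sitter space, for which the left side of (\ref{main}) is $3s^{-2}(1-|w|^2)$. This determines $\hat G$:
\[
\hat G(v,v)=\frac2s\,B,\qquad B\equiv\hat K(w,w)+\hat\Theta\,(1-|w|^2).
\]
Since $\partial_s\sigma_s=O(s)$, we have $|B|\le Cs$. For a general $h$, therefore,
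\begin{equation}
\tilde G(v,v)=2(h'+h^2)|w|^2+3h^2(1-|w|^2)+2(1-sh)\frac Bs .
\label{last}
\end{equation}

Fix a smooth convex function $D$ with $D(x)=1-x$ for $x\le0$ and $D(x)=0$ for $x\ge2$. Put
\[
\frac1h=s+\frac{D(\lambda s)}\lambda .
\]
This joins $h=\lambda$ smoothly at $s=0$. It gives $h'+h^2=h^2|D'|$ and $1-sh=hD/\lambda$. For $0\le\lambda s\le2$, convexity gives $D\le2|D'|$, $|D'|\le1$ and $h\ge\lambda/2$. Hence
\[
0\le1-sh\le\frac{4h^2|D'|}{\lambda^2},
\]
and (\ref{last}) implies, for large $\lambda$,
\[
\tilde G(v,v)\ge h^2|D'|\left(2-\frac C{\lambda^2}\right)|w|^2+h^2\left(3-\frac C{\lambda^2}\right)(1-|w|^2)\ge0 .
\]
For $2/\lambda\le s\le\ell$ we have $h=1/s$, that is,
\[
\Omega=Hs,\qquad H=\tfrac12\lambda\,\Omega(2/\lambda)\ge\tfrac12\lambda .
\]
There $\tilde g$ is exactly the de Sitter metric of radius $1/H$. Since $H$ depends continuously on $\lambda$, it takes every sufficiently large value.

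\medskip
Let $\Lay$ be the region from $\tau=0$ to $s=\ell$, with the metric (\ref{conf}). At $\tau=0$ it agrees with $g$ to all orders. Near $s=\ell$ the map (\ref{X}), scaled by $1/H$, is a local isometry that embeds the last slice as the boundary of $\Core$ and preserves the direction of time. So $\M^-$, $\Lay$ and $\Core$ join into a smooth spacetime.

Because $\Omega\ge1$, the layer lasts a proper time less than $d$. For fixed $\lambda$ its curvature components are bounded in orthonormal frames adapted to the slices. This proves statements 1 and 2.

\subsection*{Black holes that settle down}

The conditions on the ends are natural ones. Suppose that a black hole contains a region $V\ge V_0$, $r_1\le r\le r_2$, where $V$ is advanced time. Suppose that there, as $V\to\infty$, the metric tends in $C^6$ to a subextremal Kerr--Newman metric with $r_-<r_1<r_2<r_+$. No rate of convergence is needed. Convergence to Kerr is what the stability theorems establish for perturbed vacuum black holes \cite{KS,Hi,Sz}; here we take it as a hypothesis.

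Consider a tube $r=r_0\in(r_1,r_2)$. In the limiting metric it is spacelike and invariant under translations of $V$, so (B) holds. Its Boyer--Lindquist spheres have area element $\sqrt\Xi\,\sin\theta\,d\theta\,d\phi$, where, for mass $m$ and spin $a$,
\[
\Xi=(r^2+a^2)^2-\Delta a^2\sin^2\theta,\qquad
\partial_r\Xi=4r(r^2+a^2)-2(r-m)a^2\sin^2\theta>0 .
\]
Since $r$ decreases to the future, the trace of $K$ over these spheres is negative. If $\nu$ is their unit normal in the tube, then $\Theta<K(\nu,\nu)\le|K|$. Consequently, at each point either $\Theta<0$ or
\[
R=2\varepsilon+|K|^2-\Theta^2>0 .
\]
Translation invariance makes this alternative uniform, which is (C). Passing to Gaussian coordinates costs two derivatives, so both (B) and (C) hold for the actual metric at late $V$.

Now let $S$ consist of this tube closed off by a compact spacelike ball inside the black hole, and let it separate $\M$. The theorem applies with the NEC, {\it whatever the geometry of the ball}. It applies with the WEC if the ball satisfies (C). For this it suffices that at each point the volume, or the area of some spatial two-plane, is decreasing. No information about the earlier collapse or merger is required.

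As a special case, the theorem applies with the WEC to the full cylinder $r=r_0$ in a subextremal Kerr--Newman black hole, and to all its uniformly $C^6$-small perturbations that obey the WEC. The violations found in \cite{NS,TF,To} are thus a feature of the metrics used there, and are not forced by rotation.

\section{Causality and completeness}

The two boundaries of the layer are spacelike and separate $\M'$. A future-directed causal curve can therefore pass through the three regions only in the order $\M^-$, $\Lay$, $\Core$.

Inside $\Lay$, the coordinate $\tau$ is monotonic along a causal curve and has a bounded range. The velocity $dx/d\tau$ is bounded in the complete metric $\sigma$. So the part of the curve in $\Lay$ stays in a compact set and has endpoints. An inextendible causal curve that meets the layer must cross it; it cannot escape along an end of $S$.

It follows that each end of an inextendible causal geodesic lies either in $\Core$ or in $\M^-$. The core is closed in de Sitter space. An end lying in it is therefore inextendible in de Sitter space, and hence complete. Likewise, an end lying in $\M^-$ is inextendible in $\M$, and is complete in $\M'$ exactly when it is complete in $\M$. A geodesic that meets $\Lay\cup\Core$ has its future end in $\Core$. This proves statement 3.

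Suppose now that $\M$ is stably causal, so that it has a function with timelike gradient \cite{HE}. We use this function on $\M^-$, the function $\tau$ on $\Lay$, and $\zeta$ on $\Core$. Widen the light cones of $\M'$ so slightly that each function keeps a timelike gradient on its own closed region. The boundaries of $\Lay$ are level sets of $\tau$, so they remain spacelike and can still be crossed in only one direction. A closed causal curve would have to stay in one region, where the corresponding function forbids it. This proves statement 4.

Gliner's concern was that a falling body re-emerges from the core, and so crosses the dynamic region against the arrow of time. In the extended spherical models the two crossings occur in different regions of spacetime \cite{Bo}. In $\M'$ there is no second crossing at all. The body remains in the core, which bounces and then expands forever. No assumption about the confinement of particles is needed to protect causality.

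What is lost for $k\ge1$ is global hyperbolicity. From any point of the core with $\zeta>\operatorname{dist}(y,p_i)$, a timelike curve runs into the past toward $(\zeta,y)=(0,p_i)$ without meeting the layer. The boundary of this region is a Cauchy horizon for $S$, and it lies in exact de Sitter space. Such a loss is unavoidable: by the Penrose theorem \cite{Pe}, a spacetime with the NEC, a trapped surface and a noncompact Cauchy surface is null incomplete.

\section{Limits of the transition}

We close by examining how far the hypotheses and the conclusion could be changed.

First, condition (C) is exact, up to borderline cases, for layers that reverse the expansion before the spatial metric has changed appreciably. Suppose $\Theta>0$ and $R<0$ at some point. If $\gamma$ stays $C^2$-close to its initial value until $\Theta$ reaches zero, then at that moment (\ref{con}) gives $\varepsilon=\frac12(R-|K|^2)<0$.

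Second, (C) cannot be dropped even if arbitrary layers are allowed. A vacuum that expands in all directions violates (C), and the WEC forces it to persist.

\medskip\noindent
{\bf Proposition.} {\it Let $g$ be vacuum near $p\in S$, and let $K$ be positive definite at $p$. There is a neighborhood of $p$ with the following property. In every smooth continuation of $\M^-$ that obeys the WEC, and in which the normal geodesics from $S$ are future complete, the metric in Gaussian coordinates coincides with $g$ on that neighborhood.}

\medskip
The neighborhood does not depend on the continuation. Hence no layer that obeys the WEC and ends in a de Sitter core can be arbitrarily thin at $p$. The proof modifies the conservation theorem of Hawking and Ellis \cite{HE}, with convexity taking the place of the dominant energy condition.

Choose coordinates $x$ on $S$ centered at $p$. Put $\psi=\tau+\alpha|x|^2$ and $W_j=\{\tau\ge0,\ \psi\le j\}$. For small $\alpha,j_0>0$, the set $W_{j_0}$ is compact and vacuum. The level sets of $\psi$ in it are spacelike and have positive definite extrinsic curvature.

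Pull the metric $g'$ of the continuation back to these coordinates along its normal geodesics. Let $j$ be the largest number in $[0,j_0]$ such that $g'=g$ on $W_j$, and suppose $j<j_0$. The two metrics agree to all orders on $W_j$. Hence, for some $j'>j$, the level sets in $W_{j'}$ are spacelike for $g'$ too, and their extrinsic curvature satisfies $K\ge c_2\gamma$ with $c_2>0$. In the following computation $G$, $K$, $\gamma$ and $\varepsilon$ refer to $g'$ and to these level sets.

Let $n=-N\nabla\psi$ be their future unit normal, and let $\Pi$ be the spatial part of $G$ plus $\varepsilon\gamma$. Apply the WEC to $n\pm\beta w$, where $|w|=1$ and $0<\beta\le1$. This gives
\[
\Pi\ge0,\qquad 2|G(n,w)|\le\varepsilon/\beta+\beta\tr\Pi .
\]
Taking $\beta$ small, we obtain
\[
G^{ik}\nabla_in_k=\Pi^{ij}K_{ij}-\varepsilon\Theta-G(n,\nabla_nn)\ge\tfrac12c_2\tr\Pi-C\varepsilon .
\]
The function $F=e^{-\mu\psi}(j'-\psi)^2$ satisfies $F'\le-\mu F$ on $W_{j'}$. By the Bianchi identity,
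\[
\nabla_i\big(F\,G^{ik}n_k\big)\ge F\left[\Big(\frac\mu N-C\Big)\varepsilon+\tfrac12c_2\tr\Pi\right].
\]
The integral of the left side over $W_{j'}$ vanishes, since $G=0$ on $\tau=0$ and $F=0$ on $\psi=j'$. For large $\mu$ this forces $\varepsilon=\tr\Pi=0$, and hence $G=0$, on $W_{j'}$. Local uniqueness for the vacuum Einstein equation \cite{HE} now gives $g'=g$ on $W_{j''}$ for some $j''>j$. This contradicts the choice of $j$. Thus $j=j_0$, and the proposition is proved.

Third, the WEC cannot be replaced by the dominant energy condition. Under that condition, a stress tensor that vanishes on $S$ vanishes throughout its future domain of dependence \cite[Sec.~4.3]{HE}. By Section 4, any layer of the present kind lies in that domain, so it could not lead from a vacuum hypersurface to a de Sitter core.

Fourth, some questions remain open. The theorem gives a stress tensor, but not a field theory that produces it. It does not address the stability of the Cauchy horizon or the completeness of spacelike geodesics. It also does not cover black holes that settle down to an extremal state, since these have no region between two horizons in which to place the tube.

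\end{document}
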